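\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,textwidth=14.5cm,textheight=23cm,centering]{geometry}
\usepackage{hyperref}

\newtheorem*{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fqr}{\mathbb{F}_{q^r}}
\newcommand{\Zn}{\mathbb{Z}/n\mathbb{Z}}
\newcommand{\card}[1]{\lvert#1\rvert}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[A short proof of Goutet's factorisation]{A short proof of Goutet's factorisation of the zeta functions of Dwork hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
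Let $n\geq5$ be a prime, let $q\equiv1\bmod n$, and let $\psi\in\Fq^*$ satisfy $\psi^n\neq1$. Goutet proved that, once the mirror factor is removed, the zeta function of the hypersurface $x_1^n+\dots+x_n^n=n\psi x_1\cdots x_n$ splits into factors attached to explicit hypergeometric varieties of odd dimension at most $n-4$. We give a short, self-contained proof, with the same varieties and the same multiplicities. We let the coefficients of the $x_i^n$ vary. One component of the number of points is then supported on the discriminant, and the components we need follow from it by an additive convolution. This convolution is the character sum of a hypergeometric variety.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $n\geq5$ is a prime, $\Fq$ is a finite field with $q\equiv1\bmod n$, and $\psi\in\Fq^*$. The Dwork hypersurface and its singular mirror are the hypersurfaces of $\mathbb{P}^{n-1}$ with equations
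\begin{align*}
X_\psi&\colon\ x_1^n+\dots+x_n^n=n\psi\,x_1\cdots x_n,\\
Y_\psi&\colon\ (y_1+\dots+y_n)^n=(n\psi)^n\,y_1\cdots y_n.
\end{align*}
The first is smooth when $\psi^n\neq1$. The second is its quotient by the group of all $(\zeta_1,\dots,\zeta_n)$ with $\zeta_i^n=\zeta_1\cdots\zeta_n=1$. Define $R$ and $N_R$ by
\[
Z_{X_\psi}(t)=Z_{Y_\psi}(t)\,R(qt,\psi),\qquad
R(t,\psi)=\exp\biggl(\sum_{r\geq1}N_R(q^r)\frac{t^r}{r}\biggr),
\]
so that
\begin{equation}\label{eq:NR}
q^rN_R(q^r)=\card{X_\psi(\Fqr)}-\card{Y_\psi(\Fqr)}.
\end{equation}
Wan \cite[\S7]{Wan} showed that $R$ is a polynomial in the smooth case, and asked for varieties that account for it. For $n=5$, two such curves were found by Candelas, de la Ossa and Rodriguez Villegas \cite{CdlORV}. Goutet \cite{Goutet} gave the following answer for every prime $n\geq5$.

\begin{maintheorem}[Goutet]
Suppose that $\psi^n\neq1$. For every $r\geq1$,\footnote{In \cite[(1.1)]{Goutet}, the powers of $q$ are to be read as powers of $q^r$, and our $m$ is called $l$.}
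\begin{equation}\label{eq:main}
N_R(q^r)=q^{r\frac{n-5}{2}}N_1(q^r)+q^{r\frac{n-7}{2}}N_3(q^r)+\dots+N_{n-4}(q^r).
\end{equation}
Here $N_d(q^r)$ is a sum of terms $\card{H(\Fqr)}-(q^r-1)^{m-1}q^{r(d+1-m)}$, where $H$ runs through a list, independent of $r$, of hypergeometric varieties of dimension $d$ in $\mathbb{A}^{d+2}$. Their equations are \eqref{eq:H}, with the parameters described in \S\ref{sec:link}.
\end{maintheorem}

Goutet expands $\card{X_\psi(\Fq)}$ and each $\card{H(\Fq)}$ over all $q-1$ multiplicative characters. He then matches the coefficients, which are quotients of Gauss sums with corrections at the trivial characters. Katz \cite{Katz} described the cohomology of $X_\psi$ by hypergeometric sheaves, up to a twist. Miyatani \cite{Miyatani}, McCarthy \cite{McCarthy}, Goodson \cite{Goodson}, Nakagawa \cite{Nakagawa} and Abdelraouf \cite{Abdelraouf} have since expressed $\card{X_\psi(\Fq)}$ by hypergeometric functions, again through Gauss sum expansions. To deduce the theorem from such a formula, one must still count the points of the varieties $H$ and bound their dimension.

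The purpose of this note is to prove the theorem without expanding either side. We split $\card{X_\psi(\Fq)}-\card{Y_\psi(\Fq)}$ into its usual components $F_s$, indexed by vectors $s\in(\Zn)^n$, and consider more generally the components $F_s(a)$ for the family
\[
a_1x_1^n+\dots+a_nx_n^n=n\psi\,x_1\cdots x_n.
\]
When the entries of $u$ are distinct, $F_u(a)$ is a multiple of a character on the discriminant $a_1\cdots a_n=\psi^n$, and vanishes elsewhere. Any other $s$ is obtained from such a $u$ by changing some entries, and changing the $i$th entry amounts to an additive convolution in $a_i$. Thus $F_s$ is a character sum over a slice of the discriminant, from which the equations of $H$ can be read off.

This argument needs no Jacobi sums and no multiplicative characters other than those of order dividing $n$. It also dispenses with Weil's count for the Fermat hypersurface, Koblitz's formula, Wan's count for the mirror, and the divisibility lemma of \cite[\S5.1]{Goutet}. We keep two results that Goutet quotes: the Davenport--Hasse multiplication formula and a theorem of Alon. Both are proved below.

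In \S\ref{sec:gauss} we establish two classical identities. The varieties $H$ are treated in \S\ref{sec:hyp} and the Dwork hypersurface in \S\ref{sec:dwork}. The theorem is deduced in \S\ref{sec:link} and illustrated in \S\ref{sec:ex}. Our link is an identity of character sums; we do not construct an algebraic correspondence.

\section{Gauss sum formulas}\label{sec:gauss}

Fix a non-trivial additive character $\varphi$ of $\Fq$ and a character $\chi$ of $\Fq^*$ of order $n$. As $n$ is odd, $\chi(-1)=1$. For $b\in\Zn$, extend $\chi^b$ to $\Fq$ by setting $\chi^0(0)=1$ and $\chi^b(0)=0$ if $b\neq0$. Then
\begin{equation}\label{eq:roots}
\card{\{x\in\Fq\mid x^n=t\}}=\sum_{b\in\Zn}\chi^b(t)\qquad(t\in\Fq).
\end{equation}
For $b\neq0$, put $g_b=\sum_{y\in\Fq}\chi^b(y)\varphi(y)$.

\begin{proposition}[Reflection formula]
For $b\neq0$ and $a\in\Fq$,
\begin{equation}\label{eq:gauss}
\sum_{y\in\Fq}\chi^b(y)\varphi(ay)=g_b\,\chi^{-b}(a)\qquad\text{and}\qquad g_bg_{-b}=q.
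\end{equation}
In particular, $\prod_{b\neq0}g_b=q^{\frac{n-1}{2}}$.
\end{proposition}

\begin{proof}
Both sides of the first identity vanish if $a=0$; otherwise replace $y$ by $y/a$. Multiplying it by $\varphi(a)$ and summing over $a$ gives the second.
\end{proof}

The next identity is the Davenport--Hasse relation \cite{DH}, written as an exponential sum as in Duke \cite{Duke}. For completeness we prove it by the classical method of Euler products; no novelty is claimed here.

\begin{proposition}[Multiplication formula]
For $t\in\Fq^*$,
\begin{equation}\label{eq:DH}
\sum_{y_0\cdots y_{n-1}=t}\ \prod_{b=0}^{n-1}\chi^b(y_b)\varphi(y_b)=q^{\frac{n-1}{2}}\sum_{c^n=t}\varphi(nc).
\end{equation}
\end{proposition}

\begin{proof}
The letters $A,B,B_b$ denote monic polynomials in $\Fq[T]$ with non-zero constant term. Let $\Nm A$ and $\Tr A$ be the product and the sum of the roots of $A$, and let $A^{[n]}$ be obtained by raising these roots to the $n$th power. We claim that
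\begin{equation}\label{eq:euler}
\sum_{B_0\cdots B_{n-1}=B}\ \prod_b\chi^b(\Nm B_b)=\card{\{A\mid A^{[n]}=B\}}.
\end{equation}
By unique factorisation, both sides are multiplicative on coprime polynomials. So we compare their generating series, in a variable $U$, on the powers of an irreducible $B$. On the left we get $\prod_b(1-\chi^b(\Nm B)U)^{-1}$. A root $\beta$ of $B$ is an $n$th power in $\Fq(\beta)$ if and only if $\chi(\Nm B)=1$. If it is, $B(T^n)$ has $n$ distinct irreducible factors $A$, each with $A^{[n]}=B$, and both series are $(1-U)^{-n}$. If it is not, $A=B(T^n)$ is irreducible because $n$ is prime, $A^{[n]}=B^n$, and both series are $(1-U^n)^{-1}$. This proves the claim.

Multiply \eqref{eq:euler} by $\varphi(\Tr B)$ and sum over the $B$ of degree $n$ with $\Nm B=t$. On the left, the terms where some $B_b$ has degree at least $2$ cancel, since $\Tr B_b$ runs over $\Fq$ independently of $\Nm B_b$. Only $B_b=T-y_b$ remains, which gives the left side of \eqref{eq:DH}. On the right, we sum over the $A=T^n-\sigma_1T^{n-1}+\dots-\sigma_n$ with $\sigma_n^n=t$. Newton's identities give $\Tr A^{[n]}=n\sigma_n+h(\sigma_1,\dots,\sigma_{n-1})$ for a polynomial $h$. We therefore get $C\sum_{c^n=t}\varphi(nc)$, with $C$ independent of $t$. Summing both sides over $t\in\Fq^*$ gives $-\prod_{b\neq0}g_b=-C$.
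\end{proof}

\section{Character sums of the hypergeometric varieties}\label{sec:hyp}

\begin{definition}[{\cite[\S5.3]{Goutet}}]
Let $v,w\in(\Zn)^m$ be such that the differences $e_i=w_i-v_i$ are non-zero and have sum zero. We call $(v,w,m')$ \emph{admissible} if $m'$ is even, $0\leq m'\leq m-2$, and $e_{2i-1}+e_{2i}=0$ for $1\leq i\leq m'/2$. In that case put $k=2m-m'-2$ and
\[
P(x_1,\dots,x_k)=\prod_{i=1}^{m-1}(1-x_i)^{e_i}\prod_{i=m'+1}^{m-1}t_i^{-e_i},
\]
where $(t_{m'+1},\dots,t_{m-1})=(x_{m+1},\dots,x_k,\,1-x_m-\dots-x_k)$. The associated \emph{hypergeometric variety} in $\mathbb{A}^{k+1}$ is
\begin{equation}\label{eq:H}
H\colon\quad y^n=x_1^{v_1}\cdots x_m^{v_m}P(x_1,\dots,x_k),\qquad x_1\cdots x_m=\psi^n.
\end{equation}
The exponents $v_i$, $e_i$ and $-e_i$ stand for their representatives in $\{1,\dots,n\}$.
\end{definition}

The variety $H$ is a finite cover of $\mathbb{G}_{\mathrm m}^{m-1}\times\mathbb{A}^{k-m}$, so its dimension $d=k-1$ is odd and positive. Counting the values of $y$ with \eqref{eq:roots}, we get
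\begin{equation}\label{eq:NH}
N(H):=\card{H(\Fq)}-(q-1)^{m-1}q^{d+1-m}=\sum_{j=1}^{n-1}S(\chi^j),
\end{equation}
where
\[
S(\chi)=\sum_{\substack{x\in\Fq^k\\ x_1\cdots x_m=\psi^n}}\chi^{-1}\bigl(x_1^{v_1}\cdots x_m^{v_m}P(x)\bigr).
\]
We shall not evaluate $S(\chi)$. We only need the Fourier transform of $\chi^{-1}(P)$.

\begin{proposition}\label{prop:kernel}
For all $y_1,\dots,y_m\in\Fq$,
\[
\sum_{x\in\Fq^k}\chi^{-1}(P(x))\,\varphi(x_1y_1+\dots+x_my_m)=q^{k/2}\prod_{i=1}^m\chi^{e_i}(y_i)\varphi(y_i).
\]
\end{proposition}

\begin{proof}
The $1-x_i$ for $i<m$ and the $t_i$ form a system of affine coordinates on $\Fq^k$, and $x_m=1-\sum t_i$. In these coordinates the sum factorises. By \eqref{eq:gauss}, it equals
\[
\varphi(y_1+\dots+y_m)\prod_{i=1}^{m-1}g_{-e_i}\chi^{e_i}(y_i)\prod_{i=m'+1}^{m-1}g_{e_i}\chi^{-e_i}(y_m).
\]
By admissibility, the $k$ Gauss sums fall into pairs $g_bg_{-b}=q$. Moreover $e_{m'+1}+\dots+e_m=0$, so the characters of $y_m$ multiply to $\chi^{e_m}(y_m)$. This also holds at $y_m=0$, since the last product is not empty.
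\end{proof}

\section{Character sums of the Dwork hypersurfaces}\label{sec:dwork}

\subsection{Decomposition of the number of points}

For $s\in(\Zn)^n$ and $y\in\Fq^n$, write $\chi^s(y)=\prod_i\chi^{s_i}(y_i)$. For $b\in\Zn$, write $s+b=(s_1+b,\dots,s_n+b)$, and let $[s]$ be the class of $s$ modulo these translations. The classes with $\sum s_i=0$ form a vector space $E$ over $\Zn$. Put
\[
W=\{(y,z)\in\Fq^n\times\Fq\mid y_1\cdots y_n=z^n\}.
\]

\begin{definition}
For $(y,z)\in W$, let
\[
\theta_s(y)=\begin{cases}\chi^s(y)&\text{if $z\neq0$,}\\ \sum_{b\in\Zn}\chi^{s+b}(y)&\text{if $z=0$.}\end{cases}
\]
For $a\in\Fq^n$, let
\[
F_s(a)=\frac1q\sum_{(y,z)\in W}\theta_s(y)\,\varphi(a_1y_1+\dots+a_ny_n-n\psi z),
\]
and put $F_s=F_s(1,\dots,1)$.
\end{definition}

These quantities depend only on $[s]$, and $F_s$ is unchanged when the entries of $s$ are permuted. If $y_i=0$, only $b=-s_i$ can contribute to $\theta_s(y)$, so
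\begin{equation}\label{eq:boundary}
\theta_s(y)=\chi^{s-s_i}(y)\qquad\text{if $y_i=0$.}
\end{equation}
In particular $\theta_0=1$. The following is the standard decomposition under the diagonal automorphisms of $X_\psi$ (compare \cite{Koblitz,Katz,Nakagawa}).

\begin{proposition}\label{prop:split}
We have $\card{X_\psi(\Fq)}-\card{Y_\psi(\Fq)}=\sum_{[s]\in E\setminus\{0\}}F_s$.
\end{proposition}

\begin{proof}
Let $\nu(y,z)$ be the number of preimages of $(y,z)$ under the map $\Fq^n\to W$, $x\mapsto(x_1^n,\dots,x_n^n,x_1\cdots x_n)$. By \eqref{eq:roots}, the system $x_i^n=y_i$ has $\sum_s\chi^s(y)$ solutions. If $z=0$, they all have product $z$. If $z\neq0$, exactly one in $n$ does, as we see by multiplying $x_1$ by the $n$th roots of unity. In both cases $\nu=\sum_{[s]}\theta_s$.

Put $\ell=y_1+\dots+y_n-n\psi z$. Forgetting $z$ identifies the subset $\ell=0$ of $W$ with the affine cone over $Y_\psi$, and its preimage is the cone over $X_\psi$. Hence
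\[
(q-1)\bigl(\card{X_\psi(\Fq)}-\card{Y_\psi(\Fq)}\bigr)=\frac1q\sum_{t\in\Fq}\sum_W(\nu-1)\,\varphi(t\ell).
\]
For $t=0$ the inner sum is $q^n-\card{W}=0$, since $W$ has $(q-1)^n$ points with $z\neq0$ and $q^n-(q-1)^n$ with $z=0$. For $t\neq0$, replace $(y,z)$ by $(y/t,z/t)$. The right side becomes $\sum_{[s]\neq0}F_s\sum_{t\neq0}\chi^{-(s_1+\dots+s_n)}(t)$, and the sum over $t$ is $q-1$ if $[s]\in E$ and $0$ otherwise.
\end{proof}

\subsection{The component supported on the discriminant}

For $a=(1,\dots,1)$, the next result corresponds to a lemma of \cite[\S4.4]{Goutet}, where it serves to discard some terms. With $a$ variable, it will give us all the other terms too.

\begin{proposition}\label{prop:delta}
If $u$ is a permutation of $(0,1,\dots,n-1)$ and $a\in\Fq^n$, then
\[
F_u(a)=\begin{cases}q^{\frac{n-1}{2}}\chi^{-u}(a)&\text{if $a_1\cdots a_n=\psi^n$,}\\0&\text{otherwise.}\end{cases}
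\]
\end{proposition}

\begin{proof}
If $a$ has zero coordinates, choose one of them, $a_j$, and translate $u$ so that $u_j=0$. It suffices to show that, for every $z\in\Fq$,
\begin{equation}\label{eq:fibre}
\sum_{y_1\cdots y_n=z^n}\theta_u(y)\,\varphi\Bigl(\sum_i a_iy_i\Bigr)=q^{\frac{n-1}{2}}\chi^{-u}(a)\sum_{c^n=a_1\cdots a_n}\varphi(ncz),
\end{equation}
because averaging over $z$ against $\varphi(-n\psi z)$ picks out $c=\psi$.

If $z\neq0$ and no $a_i$ vanishes, \eqref{eq:fibre} is \eqref{eq:DH} in the variables $a_iy_i$.

If $z\neq0$ and $a_j=0$, the summand on the left does not involve $y_j$. The other coordinates range freely over $\Fq^*$ and determine $y_j$. By \eqref{eq:gauss} the sum is $q^{\frac{n-1}{2}}\chi^{-u}(a)$, as required.

Finally, let $z=0$. Each $u+b$ has exactly one zero entry, and the restriction of $\chi^{u+b}$ to $y_1\cdots y_n=0$ is supported on the corresponding coordinate hyperplane. By \eqref{eq:gauss}, the left side of \eqref{eq:fibre} is
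\[
q^{\frac{n-1}{2}}\sum_b\chi^{-u-b}(a)=q^{\frac{n-1}{2}}\chi^{-u}(a)\sum_b\chi^{-b}(a_1\cdots a_n);
\]
when $a_j=0$, only $b=0$ contributes to either sum. Now apply \eqref{eq:roots}.
\end{proof}

\section{Link between the character sums}\label{sec:link}

Let $s\in(\Zn)^n$ have sum zero, and suppose that its entries are neither all equal nor all distinct. Let $b_1,\dots,b_{n-m}$ be its distinct values, so that $1\leq m\leq n-2$. Let $v_1,\dots,v_m$ be the residues missing from $s$, and let $w_1,\dots,w_m$ be the entries left after deleting one copy of each $b_j$; both lists may be taken in any order. After permuting the entries of $s$, we can write
\[
s=(w_1,\dots,w_m,b_1,\dots,b_{n-m}),\qquad u=(v_1,\dots,v_m,b_1,\dots,b_{n-m}),
\]
where $u$ is a permutation of $(0,1,\dots,n-1)$. The $e_i=w_i-v_i$ are non-zero, and $\sum e_i=\sum s_i-\sum u_i=0$. An admissible triple $(v,w,m')$ formed from such lists is said to be \emph{attached} to $s$.

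\subsection{The convolution}

\begin{theorem}\label{thm:link}
Let $H$ be the variety of any admissible triple attached to $s$, and let $d=\dim H$. Then
\[
\sum_{j=1}^{n-1}F_{js}=q^{\frac{n-2-d}{2}}N(H).
\]
\end{theorem}

\begin{proof}
We first show that
\begin{equation}\label{eq:exchange}
F_s=\frac1q\sum_{(y,z)\in W}\theta_u(y)\Bigl(\prod_{i=1}^m\chi^{e_i}(y_i)\Bigr)\varphi(y_1+\dots+y_n-n\psi z).
\end{equation}
Where $y_1\cdots y_m\neq0$, the summand is the one defining $F_s$. Now fix $y_1,\dots,y_m$ with some $y_i=0$. The summand in \eqref{eq:exchange} vanishes. In $F_s$, we have $z=0$ and $y_{m+1},\dots,y_n$ are free. There is an index $h>m$ with $s_h=s_i$, and by \eqref{eq:boundary} $\theta_s(y)$ does not depend on $y_h$. The sum over $y_h$ is therefore zero, which proves \eqref{eq:exchange}.

Substitute Proposition~\ref{prop:kernel} into \eqref{eq:exchange}, then apply Proposition~\ref{prop:delta}:
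\[
q^{k/2}F_s=\sum_{x\in\Fq^k}\chi^{-1}(P(x))\,F_u(x_1,\dots,x_m,1,\dots,1)=q^{\frac{n-1}{2}}S(\chi).
\]
Replacing $\chi$ by $\chi^j$ turns $F_s$ into $F_{js}$. Sum over $j$ and use \eqref{eq:NH}, recalling that $k=d+1$.
\end{proof}

\subsection{A bound for the dimension}

Here we follow \cite[\S5.4]{Goutet}. The first step of the proof is Alon's theorem \cite[Theorem~1.2]{Alon}, which we obtain from a direct form of his polynomial argument.

\begin{proposition}\label{prop:dim}
There is an admissible triple attached to $s$ with $d\leq n-4$.
\end{proposition}

\begin{proof}
Let $\Delta=\prod_{i<j}(T_j-T_i)\in(\Zn)[T_1,\dots,T_m]$. Then
\[
\sum_{\sigma\in\mathfrak S_m}\sgn(\sigma)\,\Delta(T_{\sigma(1)}-w_1,\dots,T_{\sigma(m)}-w_m)=m!\,\Delta.
\]
Indeed, the left side is alternating, hence divisible by $\Delta$, and it equals $m!\,\Delta$ up to terms of lower degree. Since $m<n$ and the $v_i$ are distinct, the right side does not vanish at $T=v$. So we can reorder the $v_i$ to make the $e_i$ distinct.

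Let $D=\{e_1,\dots,e_m\}$. Both $D$ and its complement in $(\Zn)^\times$ are non-empty with sum zero, so each has at least two elements. Thus $2\leq m\leq n-3$. The set $D\cap(-D)$ is a union of pairs $\{e,-e\}$ and has at least $2m-n+1$ elements. Renumber the $(v_i,w_i)$ so that these pairs come first. Then $m'=\max(0,2m-n+1)$ gives an admissible triple, and $d=2m-m'-3\leq n-4$.
\end{proof}

\subsection{Conclusion}

Let $\mathcal L$ be the set of lines of $E$ that are not spanned by a permutation of $(0,1,\dots,n-1)$. For each $L\in\mathcal L$, choose a vector $s$ whose class spans $L$, and an admissible triple attached to $s$ with $m'$ as large as possible. This is the choice made in \cite{Goutet}, and it does not depend on $q$. Let $H_L$ be the resulting variety and $d_L$ its dimension.

\begin{theorem}\label{thm:final}
Each $d_L$ is odd, with $1\leq d_L\leq n-4$. If $\psi^n\neq1$, then
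\[
\card{X_\psi(\Fq)}=\card{Y_\psi(\Fq)}+\sum_{L\in\mathcal L}q^{\frac{n-2-d_L}{2}}N(H_L).
\]
\end{theorem}

\begin{proof}
The upper bound on $d_L$ is Proposition~\ref{prop:dim}. Group the terms of Proposition~\ref{prop:split} by lines. On a line outside $\mathcal L$, every non-zero class is that of a permutation of $(0,1,\dots,n-1)$, and contributes $0$ by Proposition~\ref{prop:delta}. The lines of $\mathcal L$ are handled by Theorem~\ref{thm:link}.
\end{proof}

Apply this over $\Fqr$, use \eqref{eq:NR}, and collect the lines with $d_L=d$. The result is \eqref{eq:main}, and the theorem of the introduction is proved.

\begin{remark}
Lines in the same $\mathfrak S_n$-orbit can be given the same variety, which then occurs as many times as there are lines in the orbit. If $[s]$ has $\gamma_s$ distinct permutations, of which $K_s$ lie on its own line, this number is $\gamma_s/K_s$. It is the multiplicity found in \cite[\S5.3]{Goutet}.
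\end{remark}

\section{Examples}\label{sec:ex}

\begin{example}[$n=5$]
The space $E$ has $31$ lines, and $6$ of them lie outside $\mathcal L$. The others form the orbits of $(0,0,0,1,4)$ and $(0,0,1,1,3)$, with $10$ and $15$ lines. Take $v=(2,3)$, $w=(0,0)$ for the first and $v=(2,4)$, $w=(0,1)$ for the second. We obtain two covers of the hyperbola $x_1x_2=\psi^5$:
\begin{align*}
\mathcal A&\colon\ y^5=x_1^2x_2^3(1-x_1)^3(1-x_2)^2,\\
\mathcal B&\colon\ y^5=x_1^2x_2^4(1-x_1)^3(1-x_2)^2.
\end{align*}
For $\psi^5\neq1$, Theorem~\ref{thm:final} reads
\[
\card{X_\psi(\Fq)}=\card{Y_\psi(\Fq)}+10q\,N(\mathcal A)+15q\,N(\mathcal B),
\]
in agreement with \cite[\S6]{Goutet}.
\end{example}

\begin{example}[$n=7$]
This is the first case in which $k$ can exceed $m$. For $s=(0,0,0,0,1,2,4)$ we have $v=(3,5,6)$, $w=(0,0,0)$ and $m'=0$. The variety $H$ is the threefold
\[
y^7=x_1^3x_2^5x_3^6x_4^3(1-x_1)^4(1-x_2)^2(1-x_3-x_4)^5,\qquad x_1x_2x_3=\psi^7.
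\]
The orbit consists of $210/3=70$ lines, so it contributes $70q\,N(H)$ to $\card{X_\psi(\Fq)}$.
\end{example}

\end{document}
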